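# PD-functors extend uniquely to multiplicative polynomial laws: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dotto, Moi and Patchkoria proved that Witt vectors, and more generally all PD-functors, are functorial in multiplicative polynomial laws. We give a short, self-contained proof. A splitting principle reduces every required identity to products of ring homomorphisms, where it is immediate. We also show that the extension is unique without any normalising condition.

## 1. Introduction

Rings are commutative and unital, homomorphisms are unital, and $\otimes=\otimes_{\mathbb Z}$.

A *law* $f\colon A\to B$ means a multiplicative polynomial law of finite degree. This is a family of maps $f\colon A\otimes R\to B\otimes R$, natural in the ring $R$, such that $f(xy)=f(x)f(y)$ and the *generic values*
$$f(a_1t_1+\dots+a_kt_k)\in B[t_1,\dots,t_k]\qquad(k\ge0,\ a_i\in A)$$
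have bounded total degree. A law has *degree $\le d$*, or is *$n$-homogeneous*, if all its generic values have that property. We do not require $f(1)=1$ or $f(0)=0$.

Laws form a category $\mathrm{Poly}$ containing the category $\mathrm{Ring}$. We write $gf$ or $g\circ f$ for composition, and $f\cdot g$ or $\prod_k f_k$ for pointwise products. Pointwise products of laws are laws, as are the constants $0$ and $1$.

A *PD-functor* is a functor $F\colon\mathrm{Ring}\to\mathrm{Ring}$ that preserves finite products, reflexive coequalisers, and fixed rings of finite group actions.

### The known result

Dotto, Moi and Patchkoria [DMP, Theorem A and §1.3] proved that every PD-functor extends to $\mathrm{Poly}$, compatibly with degrees. Their extension is unique subject to a prescribed value on the universal homogeneous laws of torsion-free rings. For the Witt vectors $W_S$ of a truncation set $S$, and for the rational Witt vectors $W_{\rm rat}$, it is also the unique extension compatible with the ghost map. They further show that it respects natural transformations and pointwise products [DMP, §§1.4–1.5].

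To my knowledge, theirs is the only proof in the literature. It extends $F$ to non-unital homomorphisms, presents $\mathrm{Poly}$ as the Kleisli category of a filtered comonad built from divided powers $\Gamma_n$, and constructs maps $\Gamma_nF\to F\Gamma_n$ using monadicity. The main work is to show that these maps respect the comultiplication. That is a long diagram chase involving the decomposition of $\Gamma_n(A\times B)$ and shuffle products.

### What is new

**Theorem.** *Let $F$ be a PD-functor.*

*(a) There is exactly one functor $\hat F\colon\mathrm{Poly}\to\mathrm{Poly}$ extending $F$.*

*(b) It preserves the constants $0$ and $1$, pointwise products, and the properties of having degree $\le d$ and of being $n$-homogeneous.*

*(c) Every natural transformation $\theta\colon F\to F'$ of PD-functors is also a natural transformation $\hat F\to\hat F'$.*

**Corollary.** *Let $W$ be $W_S$ or $W_{\rm rat}$, with ghost map $w$. Then $W$ has exactly one extension $\hat W$ to $\mathrm{Poly}$. For every law $f$ it satisfies $w\circ\hat Wf=f^S\circ w$, where $f^S$ is the coordinatewise law and $S=\mathbb N_{>0}$ in the rational case.*

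Section 4 checks that this contains the theorem of [DMP] in its original formulation. The unconditional uniqueness is stronger than what is proved there.

The proof uses no divided power algebras, comonads, monadicity or shuffles. The key is to prove $\hat F(f\cdot g)=\hat Ff\cdot\hat Fg$ *before* functoriality, which then takes a few lines.

**Credit.** The formula defining $\hat F$, and the use of torsion-free resolutions, come from [DMP]. Lemma 2 is a form of Roby's universal property [R1, R2], which we reprove. Combining $n$ maps and descending to a symmetric power is the classical way to construct transfers [De, SV]; see [Har, §3.8] and [Ko] for the analogous theory for commutative group schemes. Uniqueness uses the Eckmann–Hilton argument [EH].

## 2. Four lemmas

Every element of $A\otimes R$ is a specialisation of some $\sum a_it_i$, so a law is determined by its generic values. This gives a cancellation rule.

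**(C)** *In an equation of laws, a surjective homomorphism can be cancelled on the right, and a jointly injective family of homomorphisms can be cancelled on the left.*

Note also that a law into a finite product of rings is the same as a tuple of laws into the factors.

**Lemma 1.** *Let $p_0,p_1\colon K\to P$ be homomorphisms with a common section, and let $q\colon P\to A$ be a homomorphism with $qp_0=qp_1$. Then $q$ is their coequaliser if and only if $q$ and $(p_0,p_1)\colon K\to P\times_AP$ are surjective.*

*In that case every law $h\colon P\to B$ with $hp_0=hp_1$ equals $h'q$ for a unique law $h'$, which has the same set of generic values as $h$.*

*Proof.* The image of $K$ in $P\times P$ is a subring containing the diagonal. It is therefore $\{(x,y):x-y\in I\}$ for an ideal $I$, and the coequaliser is $P/I$. This gives the first statement.

The functor $-\otimes R$ preserves coequalisers of rings. So $P\otimes R\to A\otimes R$ is onto, and any two elements with the same image are $p_0z$ and $p_1z$ for some $z\in K\otimes R$. Hence $h'(qx):=h(x)$ is well defined, and it has the stated properties. ∎

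Call a ring *$\mathbb Z$-free* if its additive group is free. For any ring $A$, let $\epsilon\colon\mathbb Z[A]\to A$ be the natural surjection from the polynomial ring on the set $A$. By Lemma 1,
$$\mathbb Z[A]\times_A\mathbb Z[A]\rightrightarrows\mathbb Z[A]\xrightarrow{\ \epsilon\ }A\tag{1}$$
is a reflexive coequaliser. Its first two terms are $\mathbb Z$-free, since subgroups of free abelian groups are free.

Now let $A$ be $\mathbb Z$-free and $d\ge0$. Put
$$T=\mathbb Z\times\prod_{n=0}^dA^{\otimes n},\qquad G=\prod_{n=0}^d\Sigma_n,\qquad U=U_d(A)=T^G,$$
where $\Sigma_n$ permutes the tensor factors of $A^{\otimes n}$. The extra factor $\mathbb Z$ accommodates laws with $f(1)\ne1$. Write $j_{-1}\colon U\to\mathbb Z$ and $j_n\colon U\to A^{\otimes n}$ for the projections, and $\iota_1,\dots,\iota_n\colon A\to A^{\otimes n}$ for the coprojections.

**Lemma 2.** *The ring $U$ is $\mathbb Z$-free, and there is a unique law $\gamma\colon A\to U$ with*
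$$j_{-1}\gamma=0,\qquad j_n\gamma=\prod_{k=1}^n\iota_k\quad(0\le n\le d).\tag{2}$$
*Every law $f\colon A\to B$ of degree $\le d$ equals $\bar f\gamma$ for a unique homomorphism $\bar f\colon U\to B$.*

*Proof.* Choose a basis $(e_i)$ of $A$. For a multi-index $\alpha$ with $|\alpha|=n\le d$, let $u_\alpha\in T$ be the sum, placed in the factor $A^{\otimes n}$, of all tensors $e_{i_1}\otimes\dots\otimes e_{i_n}$ in which each $e_i$ occurs $\alpha_i$ times. These orbit sums and $1$ form a basis of $U$ that extends to a basis of $T$. In particular $U\otimes R\subseteq T\otimes R$. The law $A\to T$ with components (2) is
$$\sum_i e_i\otimes r_i\longmapsto\sum_{|\alpha|\le d}u_\alpha\otimes r^\alpha.$$
It takes values in $U\otimes R$, and so defines $\gamma$.

By specialising generic values, we get unique $b_\alpha\in B$ such that $f(\sum e_i\otimes r_i)=\sum_{|\alpha|\le d}b_\alpha\otimes r^\alpha$ for all $R$. So there is exactly one additive unital map $\bar f$ with $\bar f\gamma=f$, given by
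$$\bar f(1)=1,\qquad\bar f(u_\alpha)=b_\alpha.\tag{3}$$
For finite sums $x=\sum e_is_i$ and $y=\sum e_it_i$ in independent variables,
$$\bar f(\gamma(x)\gamma(y))=\bar f\gamma(xy)=f(x)f(y).$$
The coefficient of $s^\alpha t^\beta$ gives $\bar f(u_\alpha u_\beta)=b_\alpha b_\beta$. Thus $\bar f$ is multiplicative. ∎

**Lemma 3.** *Let a group $H$ act on a ring $B$. A law $f\colon A\to B$ from any ring, with $\sigma f=f$ for all $\sigma\in H$, factors uniquely through $B^H$.*

*Proof.* The generic values of $f$ have coefficients in $B^H$. By (3), $\overline{f\epsilon}$ takes values in $B^H$, so $f\epsilon$ factors through a law $\mathbb Z[A]\to B^H$. By (C), this law equalises the two arrows of (1), so it descends to $A$ by Lemma 1. Uniqueness follows from (C). ∎

Call a law *split* if it is $0$ or a product $\prod_{k=1}^n\varphi_k$ of $n\ge0$ homomorphisms. The empty product is the constant $1$.

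**Lemma 4 (splitting principle).** *Fix a PD-functor $F$, a $\mathbb Z$-free ring $A$, and a ring $D$. Let $\Phi$ and $\Psi$ be rules assigning to each ring $B$ and each pair of laws $f,g\colon A\to B$ a law $D\to FB$. Suppose that*
$$\Phi(bf,bg)=Fb\circ\Phi(f,g)$$
*for all homomorphisms $b\colon B\to B'$, and likewise for $\Psi$. If $\Phi$ and $\Psi$ agree on pairs of split laws, then $\Phi=\Psi$.*

By ignoring $g$, we get the same statement for rules depending on a single law.

*Proof.* Given $f$ and $g$, choose $d$ bounding both degrees. Let $\gamma',\gamma''\colon A\to U\otimes U$ be $\gamma$ followed by the two coprojections. The homomorphism $U\otimes U\to B$ given by $\bar f$ and $\bar g$ carries $(\gamma',\gamma'')$ to $(f,g)$. So it suffices to treat the pair $(\gamma',\gamma'')$.

By (2), each $j_m\otimes j_n$ with $-1\le m,n\le d$ carries this pair to a pair of split laws. Hence $\Phi(\gamma',\gamma'')$ and $\Psi(\gamma',\gamma'')$ agree after composition with every $F(j_m\otimes j_n)$.

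Since $T$ and $U$ are flat over $\mathbb Z$, we have $U\otimes U=(T\otimes T)^{G\times G}$. The $j_m\otimes j_n$ are the components of its inclusion into the finite product $T\otimes T$. As $F$ preserves fixed rings and finite products, the $F(j_m\otimes j_n)$ are jointly injective. Apply (C). ∎

## 3. Proof of the Theorem

We first construct a law $\hat Ff\colon FA\to FB$ for each law $f\colon A\to B$, so that for homomorphisms $a,b,\varphi_k$,
$$\hat F(bfa)=Fb\circ\hat Ff\circ Fa,\tag{N}$$
$$\hat F0=0,\qquad\hat F\Big(\prod_{k=1}^n\varphi_k\Big)=\prod_{k=1}^nF\varphi_k\quad(n\ge0).\tag{S}$$
The case $n=1$ of (S) says that $\hat F$ extends $F$.

**Step 1: $\mathbb Z$-free sources.** Let $A$ be $\mathbb Z$-free. The law $\prod_kF\iota_k\colon FA\to F(A^{\otimes n})$ is $\Sigma_n$-invariant, because $\Sigma_n$ permutes the $\iota_k$. By Lemma 3 it factors through $F(A^{\otimes n})^{\Sigma_n}=F((A^{\otimes n})^{\Sigma_n})$. Since $F$ preserves finite products, there is a unique law $\nu\colon FA\to FU$ with
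$$Fj_{-1}\circ\nu=0,\qquad Fj_n\circ\nu=\prod_{k=1}^nF\iota_k\quad(0\le n\le d).\tag{4}$$
For $f$ of degree $\le d$, define
$$\hat Ff=F\bar f\circ\nu.$$

Let $a\colon A'\to A$ be a homomorphism of $\mathbb Z$-free rings and let $d'\ge d$. Applying $a^{\otimes n}$ and dropping the factors with $n>d$ gives $\tilde a\colon U_{d'}(A')\to U_d(A)$. Comparing components in (2) and (4) shows that $\tilde a\gamma=\gamma a$ and $F\tilde a\circ\nu=\nu\circ Fa$. Hence $\overline{bfa}=b\bar f\tilde a$, and
$$F(\overline{bfa})\circ\nu=Fb\circ F\bar f\circ\nu\circ Fa.$$
This proves both (N) and, taking $a$ and $b$ to be identities, independence of $d$.

For (S), write $\prod_k\varphi_k=\varphi j_n\gamma$, where $\varphi\colon A^{\otimes n}\to B$ is the homomorphism with $\varphi\iota_k=\varphi_k$. By (4), its image under $\hat F$ is $F\varphi\circ\prod_kF\iota_k=\prod_kF\varphi_k$. For the zero law, use $j_{-1}$ in the same way.

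**Step 2: arbitrary sources.** Let $f\colon A\to B$ be any law. Applying $F$ to (1) gives a reflexive coequaliser, and $\hat F(f\epsilon)$ equalises its two arrows by (N). By Lemma 1, $F\epsilon$ is surjective and there is a unique law $\hat Ff$ with
$$\hat Ff\circ F\epsilon=\hat F(f\epsilon).$$
By (N), this agrees with Step 1 when $A$ is $\mathbb Z$-free. After composition with $F\epsilon$, the identities (N) and (S) reduce to those of Step 1; for (N), use $a\epsilon=\epsilon\circ\mathbb Z[a]$. So they hold for all rings.

In each remaining step we may assume that $A$ is $\mathbb Z$-free, by composing with $F\epsilon$.

**Step 3: products.** For $f,g\colon A\to B$, we claim that
$$\hat F(f\cdot g)=\hat Ff\cdot\hat Fg.$$
Both sides are natural in $B$ by (N), and they agree for split $f$ and $g$ by (S). Lemma 4 proves the claim.

**Step 4: composition.** For $f\colon A\to B$ and $g\colon B\to C$, we claim that $\hat F(gf)=\hat Fg\circ\hat Ff$.

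Write $f=\bar f\gamma$. By (N), the claim for $(f,g)$ is the same as the claim for $(\gamma,g\bar f)$. So we may assume that $B$ is $\mathbb Z$-free. Fix $f$ and apply Lemma 4 to the variable $g$. Both sides are natural in $C$, so we may assume that $g$ is split.

If $g=0$, both sides are $0$. If $g=\prod_k\psi_k$, then Step 3, (N) and (S) give
$$\hat F(gf)=\hat F\Big(\prod_k(\psi_kf)\Big)=\prod_k\big(F\psi_k\circ\hat Ff\big)=\hat Fg\circ\hat Ff.$$
Thus $\hat F$ is a functor extending $F$.

**Step 5: degrees and natural transformations.** By (4), $\nu$ has degree $\le d$, and hence so does $\hat Ff=F\bar f\circ\nu$. If $f$ is $n$-homogeneous, (3) shows that $\bar f$ factors through the projection $U\to\mathbb Z\times(A^{\otimes n})^{\Sigma_n}$. The corresponding two components of $\nu$ are $n$-homogeneous, so $\hat Ff$ is too. Together with (S) and Step 3, this proves (b).

For (c), the laws $\theta_B\circ\hat Ff$ and $\hat F'f\circ\theta_A$ are natural in $B$, and they agree for split $f$ by (S). Apply Lemma 4 to $F'$.

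**Step 6: uniqueness.** Let $E\colon\mathrm{Poly}\to\mathrm{Poly}$ be any functor extending $F$. It satisfies (N). By Lemma 4, it suffices to show that it satisfies (S).

Multiplication $\mu\colon B\times B\to B$ is a law. Since $F(B\times B)=FB\times FB$, the law $E\mu$ defines a binary operation $\star$ on each ring $FB\otimes R$. From $f\cdot g=\mu\circ(f,g)$ we get
$$E(f\cdot g)=Ef\star Eg.$$
Since $E\mu$ is multiplicative,
$$(xx')\star(yy')=(x\star y)(x'\star y').$$

For $c\in\{0,1\}$, the constant law $c\colon A\to B$ factors through the zero ring. This is the empty product, so $F$ preserves it. Hence $Ec$ is constant, with a value $z_c\in FB$ independent of $A$.

Applying $E$ to $1\cdot\mathrm{id}_B=\mathrm{id}_B=\mathrm{id}_B\cdot1$ shows that $z_1$ is a two-sided unit for $\star$. Therefore
$$z_1=(z_1\cdot1)\star(1\cdot z_1)=(z_1\star1)(1\star z_1)=1,$$
$$x\star y=(x\cdot1)\star(1\cdot y)=(x\star1)(1\star y)=xy.$$
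So $E$ preserves $1$ and pointwise products. Finally, $0\cdot\mathrm{id}_B=0$ gives $z_0x=z_0$ for all $x$, and taking $x=0$ gives $z_0=0$. Thus $E$ satisfies (S). ∎

## 4. Witt vectors and the original formulation

We use the following standard descriptions [Al, Haz]. As a set-valued functor, $W_S(A)=A^S$. The ring $W_{\rm rat}(A)$ is the subring of the big Witt ring $1+xA[[x]]$ consisting of the quotients $u/v$ with $u,v\in1+xA[x]$, and homomorphisms act on it coefficientwise. In both cases the ghost map $w\colon W(A)\to A^S$ is a natural ring homomorphism.

**Proof of the Corollary.** We check the PD-axioms, following [DMP, §1.2]. The functors $A\mapsto A^S$ and $W_S$ preserve limits and surjections, so they are PD-functors by Lemma 1.

The functor $W_{\rm rat}$ clearly preserves finite products, injections and surjections. Suppose that $r=u/v$ is fixed by a finite group $H$. Then $v'=\prod_{\sigma\in H}\sigma v$ and $rv'$ are $H$-invariant polynomials, so $r\in W_{\rm rat}(A^H)$. Thus it preserves fixed rings.

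Now let $K\rightrightarrows P\to A$ be a reflexive coequaliser. Take two elements of $W_{\rm rat}(P)$ with the same image in $W_{\rm rat}(A)$, and write them as $u/v$ and $u'/v$ with a common denominator. Then $u$ and $u'$ have the same image in $A[x]$. By Lemma 1, the pairs $(u,u')$ and $(v,v)$ lift to $1+xK[x]$. The quotient of these lifts maps to $(u/v,\,u'/v)$. By Lemma 1 again, $W_{\rm rat}$ preserves the coequaliser.

Part (a) of the Theorem now gives the unique extension $\hat W$. Let $f^S$ be the image of $f$ under the extension of $A\mapsto A^S$. By (c) and (C), it is the unique law with $\mathrm{pr}_s\circ f^S=f\circ\mathrm{pr}_s$ for all $s\in S$, that is, the coordinatewise law. Applying (c) to $w$ gives $w\circ\hat Wf=f^S\circ w$. ∎

Three remarks match our statement with that of [DMP].

**Non-unital homomorphisms.** In [DMP], $F$ is first extended to an endofunctor of the category of rings and non-unital homomorphisms. Such a map has the form $f=(\varphi,0)\colon A\to B_1\times B_2$, with $B_1=f(1)B$ and $\varphi$ unital. Since the zero map factors through the zero ring, any such extension sends $f$ to $(F\varphi,0)$. So does $\hat F$, which therefore extends that functor as well.

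**The normalisation.** For torsion-free $A$, the universal $n$-homogeneous law is identified in [DMP] with $\gamma_n\colon A\to(A^{\otimes n})^{\Sigma_n}$, $x\mapsto x^{\otimes n}$. Their extension is required to send it to
$$FA\xrightarrow{\,x\mapsto x^{\otimes n}\,}\big((FA)^{\otimes n}\big)^{\Sigma_n}\longrightarrow F(A^{\otimes n})^{\Sigma_n}\cong F\big((A^{\otimes n})^{\Sigma_n}\big),$$
where the middle map is induced by the $F\iota_k$. After the injection into $F(A^{\otimes n})$, both this law and $\hat F\gamma_n$ become $\prod_kF\iota_k$. They are equal by (C), so $\hat F$ is the canonical extension of [DMP].

**Exact degrees.** For general $F$, preservation of degree must be read as the bound in (b), since the PD-functor $-\otimes\mathbb Q$ sends $\mathrm{id}_{\mathbb F_p}$ to a zero law. The exact degree is preserved whenever $F$ sends nonzero rings to nonzero rings, as $W_{\rm rat}$ and $W_S$ with $S\neq\emptyset$ do.

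To see this, we may take $A$ to be $\mathbb Z$-free. If $f$ has degree exactly $d$, then by (3), $\bar f$ sends the unit of the factor $(A^{\otimes d})^{\Sigma_d}$ to a nonzero idempotent $e\in B$. The composite $U\to B\to eB$ factors through that factor. By (4), the image of $(\hat Ff)(t)$ in $F(eB)[t]$ is therefore $t^d\ne0$.
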